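\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Smooth conjugacy to normal forms\\ near a degenerate elliptic fixed point\\ of an area-preserving map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The simplified normal forms of Gelfreich and Gelfreikh classify area-preserving maps near a degenerate resonant elliptic fixed point up to formal changes of variables. We determine when the formal changes can be replaced by smooth ones. For $C^\infty$ maps we give a necessary and sufficient condition, valid for every resonance and every degeneracy. For analytic maps instability of the fixed point is enough, even in the presence of curves of periodic points. When the leading part of the Hamiltonian is an indefinite form of degree $d$ with simple real zeros, we show that the optimal Gevrey index of a conjugacy to a resonant normal form is $2+2/(d-2)$. We also treat two-parameter unfoldings.
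\end{abstract}

\section{Introduction}

The motion near a periodic trajectory of a Hamiltonian system with two degrees of freedom is described by an area-preserving map, and the usual way to study this map is to compare it with a normal form \cite{AKN}. The normal form is integrable, but the comparison is made on the level of power series. It does not tell whether the map and the normal form are conjugate in any neighbourhood of the fixed point.

We first recall the formal theory. A map of the plane is called \emph{canonical} if it preserves area and orientation. Let $F$ be a canonical map with $F(0)=0$, and let $R=DF(0)$ be a rotation of finite order $n\ge3$. There are a formal canonical change of variables $\hat\Psi$ and a formal Hamiltonian $\hat H$, with no terms of degree less than three, such that
\begin{equation}\label{Eq:formal}
\hat\Psi\circ F\circ\hat\Psi^{-1}=R\circ\Phi^1_{\hat H},\qquad \hat H\circ R=\hat H
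\end{equation}
(see \cite{Takens,GG09}). Here $\Phi^t_H$ is the flow of $X_H=(H_y,-H_x)$. We write $z=(x,y)$, $r=|z|$, $I=r^2/2$, and denote the polar angle by $\varphi$.

Gelfreich and Gelfreikh simplified $\hat H$, first at a generic resonance \cite{GG09} and then at a degenerate one \cite{GG}. Suppose that $n\ge5$, that the first twist coefficient vanishes, and that the second twist coefficient and the leading resonant coefficient do not. The main theorem of \cite{GG} states that one can take
\begin{equation}\label{Eq:GG}
\hat H=I^3\hat A(I)+I^{n/2}\hat B(I)\cos n\varphi,\qquad a_0=\hat A(0)\ne0,\quad b_0=\hat B(0)>0 .
\end{equation}
Moreover, some coefficients of $\hat A$ and $\hat B$ can be removed, and the remaining ones are complete formal invariants. The same paper deals with generic two-parameter unfoldings. Degeneracies of co-dimension three were later studied by Gelfreikh \cite{G18}. All these changes of variables are formal.

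In this paper we find exactly when the formal normal form determines the map up to a smooth canonical change of variables. No restriction is placed on the order of the resonance or on the degeneracy. In particular, we prove that at an unstable resonant elliptic point every analytic canonical map is smoothly conjugate to its normal form, and so has an exact smooth integral.

At a hyperbolic point, formal conjugacy implies smooth conjugacy by the theorems of Sternberg \cite{St} and Chen \cite{Chen}; canonical versions are given in \cite{Chap,BLW}. We borrow from this theory the idea of splitting a flat remainder in two and iterating the parts in opposite directions. The closest non-hyperbolic results known to us are due to Dumortier, Rodrigues and Roussarie \cite{DRR}. They compared planar diffeomorphisms which satisfy a \L ojasiewicz inequality and have a characteristic orbit with time-one maps of flows, both topologically and, on suitable sectors, smoothly. Their conjugacies need not preserve area, and their inequality excludes curves of periodic points. Smooth symplectic invariants of degenerate Hamiltonian \emph{flows} are studied in \cite{KM,MV}. Sim\'o \cite{Simo} characterised the stable degenerate fixed points of analytic area-preserving maps, and we use his theorem.

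The results are stated in Section~\ref{Se:results}. Section~\ref{Se:traj} describes trajectories of the normal form. In Section~\ref{Se:flat} we remove the flat remainder, first for individual maps and then for families. Section~\ref{Se:gevrey} is devoted to Gevrey regularity.

\section{Smooth normal forms}\label{Se:results}

All maps are germs at the origin, and $F$, $R$, $n$, $\hat\Psi$, $\hat H$ are as in (\ref{Eq:formal}). Smooth means $C^\infty$. A function is \emph{flat} on a set if it vanishes there with all derivatives. A \emph{realisation} of $\hat H$ is a smooth $R$-invariant function $H$ with Taylor series $\hat H$. For a realisation we put
\[
N=R\circ\Phi^1_H .
\]

We begin with the maps considered in \cite{GG}. For the series (\ref{Eq:GG}) let $\hat D=I^n\hat B^2-I^6\hat A^2$.

\begin{theorem}\label{Thm:GG}
Let $F$ be analytic with the normal form $(\ref{Eq:GG})$, $n\ge5$. Let $H=I^3A(I)+I^{n/2}B(I)\cos n\varphi$, where $A$, $B$ are any smooth functions with Taylor series $\hat A$, $\hat B$, chosen so that $A=\pm B$ if $\hat D=0$.
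\begin{itemize}
\item[(a)] If $\hat D=0$ or the leading coefficient of $\hat D$ is positive, then $\hat\Psi$ is the Taylor series of a smooth canonical map $\Psi$ such that $\Psi\circ F=N\circ\Psi$ in a neighbourhood of the origin.
\item[(b)] If the leading coefficient of $\hat D$ is negative, the same holds with the equality restricted to the complement of $n$ sectors of arbitrarily small opening. In general the sectors cannot be omitted: every jet of $F$ is also a jet of an analytic canonical map which is not smoothly canonically conjugate to any normal form.
\end{itemize}
When $\hat D\ne0$, the map $\Psi$ exists for smooth $F$ as well.
\end{theorem}

Case (a) includes $n=5$, and $n=6$ with $|a_0|<b_0$. In this case the coefficients found in \cite{GG} are complete invariants of smooth canonical conjugacy. Case (b) includes $n\ge7$, and $n=6$ with $|a_0|>b_0$.

For an arbitrary degeneracy we need the inequality
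\begin{equation}\label{Eq:L}
|F^n(z)-z|\ge c|z|^L\qquad\mbox{for some }c,L>0 .
\end{equation}
It is unaffected by smooth conjugacies and by flat perturbations. Since $N^n-\id=(n+O(r))X_H$, it is equivalent to $|\nabla H|\ge cr^L$ for one, and then for every, realisation. Under (\ref{Eq:L}) either all realisations have a strict extremum at the origin or all of them change sign (see Section~\ref{Se:horns}). Accordingly we call $\hat H$ \emph{definite} or \emph{indefinite}. This does not depend on the choice of the normal form, because $n\hat H\circ\hat\Psi$ is the unique formal Hamiltonian of order at least three whose time-one map is $F^n$.

\begin{theorem}\label{Thm:smooth}
For a smooth map $F$ the following are equivalent.
\begin{itemize}
\item[(i)] Inequality $(\ref{Eq:L})$ holds and $\hat H$ is indefinite.
\item[(ii)] Every formal canonical conjugacy between $F$ and another smooth canonical map is the Taylor series of a smooth canonical conjugacy.
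\item[(iii)] Every smooth canonical map which is formally canonically conjugate to $F$ is topologically conjugate to $F$.
\item[(iv)] Every such map is topologically conjugate to $R\circ\Phi^1_{H'}$ for some smooth $R$-invariant $H'$.
\end{itemize}
\end{theorem}

For analytic maps inequality (\ref{Eq:L}) is not needed.

\begin{theorem}\label{Thm:analytic}
Let $F$ be analytic and let the origin be Lyapunov unstable. Then $\hat\Psi$ is the Taylor series of a smooth canonical conjugacy between $F$ and $R\circ\Phi^1_H$ for some realisation $H$. Every formal canonical conjugacy between $F$ and another analytic canonical map is the Taylor series of a smooth canonical conjugacy.
\end{theorem}

Theorems \ref{Thm:GG}--\ref{Thm:analytic} are deduced in Section~\ref{Se:proofs}. Next we ask how regular a conjugacy can be. A function belongs to the Gevrey class $\mathcal G^\gamma$ if its derivatives of order $l$ are bounded by $C^{l+1}l!^\gamma$.

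\begin{theorem}\label{Thm:gevrey}
Let $h$ be an $R$-invariant homogeneous polynomial of degree $d\ge3$ which changes sign and has no real critical point except the origin. Put
\[
\gamma=2+\frac2{d-2}.
\]
\begin{itemize}
\item[(a)] If $F$ is analytic and $\hat H=h+O(r^{d+1})$, then $\Psi\circ F\circ\Psi^{-1}=R\circ\Phi^1_H$ for a canonical $\Psi$ and an $R$-invariant $H=O(r^3)$, both of class $\mathcal G^\gamma$.
\item[(b)] For almost every $\varepsilon\in[-1,1]$ the analytic map $R\circ\Phi^1_h\circ\Phi^\varepsilon_{h^2I}$ admits no such pair $\Psi$, $H$ of class $\mathcal G^{\gamma'}$ with $\gamma'<\gamma$.
\end{itemize}
\end{theorem}

For the normal form (\ref{Eq:GG}) this gives $\gamma=8/3$ if $n=5$, and $\gamma=5/2$ if $n=6$ and $|a_0|<b_0$. We do not claim that the Gevrey Hamiltonian can be taken in the simplified form (\ref{Eq:GG}). The proof is in Section~\ref{Se:gevrey}.

Finally, let $F_p$, $p=(\delta,\nu)$, be a generic smooth unfolding. By \cite{GG} it is conjugate, by a change which is formal in $(z,p)$, to $R\circ\Phi^1_{\hat H_p}$ with
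\[
\hat H_p=\delta I+\nu I^2+I^3\hat A(I;p)+I^{n/2}\hat B(I;p)\cos n\varphi .
\]
Replace $\hat A$, $\hat B$ by any smooth functions with these Taylor series, and denote the resulting Hamiltonian and map by $H_p$ and $N_p$.

\begin{theorem}\label{Thm:families}
Let $n=5$, or $n=6$ and $|a_0|<b_0$. There are $C,r_1>0$ and canonical maps $\Psi_p$, smooth in $(z,p)$, such that for all small $p$
\[
\Psi_p\circ F_p(z)=N_p\circ\Psi_p(z)\qquad\mbox{when}\quad C\sigma\le|z|\le r_1,\qquad \sigma=|\delta|^{\frac1{n-2}}+|\nu|^{\frac1{n-4}} .
\]
\end{theorem}

The radius $\sigma$ is the scale of the islands described in \cite[Section 3]{GG}. The proof is in Section~\ref{Se:families}.

\section{Trajectories of the normal form}\label{Se:traj}

From now on $c$, $C$, $K$ denote positive constants which may change from line to line, $\Omega=\{r\le r_0\}$ is a small disc, and $O(r^\infty)$ means $O(r^K)$ for every $K$.

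\subsection{Horns}\label{Se:horns}

We call a realisation \emph{admissible} if $H=g_1g_2^2\cdots g_k^k$ with smooth factors (some may be constant), $g_m\circ R=\pm g_m$, and
\[
|w|\ge cr^L,\qquad\mbox{where}\quad g=g_1\cdots g_k,\quad w=\sum_m m\,\frac g{g_m}\nabla g_m .
\]
Note that $\nabla H=w\prod g_m^{m-1}$. Under (\ref{Eq:L}) every realisation is admissible with $k=1$. The critical set $Z$ of $H$ consists of the origin and the zeros of $g_2,\dots,g_k$. Let $\Delta$ be the distance to $Z$. Then $\Delta\le r$ and $|H|+|\nabla H|\le C\Delta$.

Put $M=k(2L+2)$, taking $L$ to be an integer. The components of the set $\{0<r\le r_0,\ |g|<r^M\}$ will be called \emph{horns}.

\begin{proposition}\label{Pro:horns}
An admissible Hamiltonian has finitely many horns, possibly none.
\begin{itemize}
\item[(a)] The map $(r,g/r^M)$ takes each horn diffeomorphically onto $(0,r_0]\times(-1,1)$. On the arc $\Gamma$ where $g=0$ exactly one factor $g_m$ vanishes, and we call $m$ the multiplicity of the horn. In the horn
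\[
|g_m|\le r^{2L+2},\qquad |\partial_\varphi g_m|\ge cr^{L+1},\qquad |g_j|\ge cr^L\quad(j\ne m).
\]
\item[(b)] In a horn the radial component of $X_H$ vanishes only on $Z$.
\item[(c)] We have $|\nabla H|\ge c\Delta^K$ in $\Omega$, and $|\nabla H|\ge cr^K$ in the simple horns $(m=1)$. Outside the simple horns $|H|\ge c\Delta^K$, and outside all horns $|H|\ge cr^{kM}$.
\end{itemize}
\end{proposition}

\begin{proof}
If $|g(z)|\le r^M$, then $|g_m(z)|\le r^{2L+2}$ for some $m$. Both $w/m$ and $\nabla g$ then equal $(g/g_m)\nabla g_m+O(r^{2L+2})$. Hence $|g_j|\ge cr^L$ for $j\ne m$, so $m$ is locally constant. Also the vectors $w$, $\nabla g$, $\nabla g_m$ have length at least $cr^L$ and are asymptotically parallel as $r\to0$.

Let $P$ be the Taylor polynomial of $g$ of degree $M$. Moving from $z$ along $\pm\nabla P(z)$ we find a zero $z'$ of $P$ with $|z'-z|=O(r^{M-L})=O(r^{L+2})$. Thus $\nabla P(z')=\nabla g(z)+O(r^{L+2})$. Near the origin the algebraic curve $P=0$ consists of finitely many Puiseux arcs, whose tangents are asymptotically radial. So the three vectors are asymptotically orthogonal to $z$. This gives (b) and the bound for $\partial_\varphi g_m$. It also shows that $(r,g/r^M)$ is a proper local diffeomorphism, that is, a finite covering of a simply connected set. This proves (a).

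Outside the horns every factor satisfies $|g_j|\ge cr^M$, and $|H|\ge c|g|^k$. In a horn, integration along a circle gives $|g_m|\ge cr^L\operatorname{dist}(z,\Gamma)$, and $\Gamma\subset Z$ if $m\ge2$. Part (c) follows.
\end{proof}

By (b), a simple horn is either \emph{incoming} $(\dot r<0)$ or \emph{outgoing} $(\dot r>0)$. The rotation $R$ permutes the horns and preserves their types. For a horn $V$ and an integer $\mu>kM$ we put
\[
V(\mu)=V\cap\{|H|<r^\mu\} .
\]
Since $|H|\ge c|g|^k$, this set lies in $\{|g|<r^M/2\}$.

Let $k=1$. If there is no horn, then $|H|\ge r^M$. If there is one, $H$ takes the values $\pm r^M/2$ on every small circle. A flat perturbation cannot turn one case into the other. This justifies the definition of definite and indefinite series.

\subsection{Passage near the origin}

By a \emph{segment} we mean a set $\{\Phi^t_H(z):0\le t\le T\}\subset\Omega$. The next lemma shows that for an integrable flow the derivatives grow only polynomially.

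\begin{lemma}\label{Le:flow}
Let $H$ be any smooth Hamiltonian, possibly depending on parameters $p$, and let $|\nabla H|\ge\varrho$ on a segment, $0<\varrho\le1$.
\begin{itemize}
\item[(a)] If the segment contains no closed trajectory, then $T\le C\varrho^{-2}$.
\item[(b)] The derivatives of $\Phi^T_H$ of order $l$ in $(z,p)$ are bounded at the initial point by $C_l((1+T)/\varrho)^{K_l}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The gradient is Lipschitz. So in a disc of radius $c\varrho$ centred on the segment, any two points with equal values of $H$ are joined by the flow in time less than $1$. If two of the points $\Phi^j_H(z)$, with integers $0\le j\le T-1$, were in such a disc, the trajectory would be periodic with period less than $T$. Hence these points are $c\varrho$-separated.

(b) Let $X=X_H$, $Y_0=\nabla H/|\nabla H|^2$ and $Y_i=\partial_{p_i}-H_{p_i}Y_0$. These fields form a frame. The derivatives of the frame and of its dual are bounded by powers of $1/\varrho$. If $Y$ is one of these fields, then $YH$ and $Yp_i$ are constant. So $[X,Y]$ annihilates $H$ and $p$, and $[X,Y]=a_YX$ for a function $a_Y$ with bounds of the same type. Therefore for every function $f$
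\[
Y(f\circ\Phi^t_H)=(Yf)\circ\Phi^t_H-\Bigl(\int_0^ta_Y\circ\Phi^\tau_H\,d\tau\Bigr)\,(Xf)\circ\Phi^t_H .
\]
The estimate follows by induction on the number of differentiations.
\end{proof}

\begin{proposition}\label{Pro:segments}
Let $H$ be admissible with at least one horn, and fix $\mu>kM$. There is a disc $\Omega_1\subset\Omega$ centred at the origin such that every segment in $\Omega\setminus Z$ from $z$ to $z'$ has the following properties, where $\rho$ is the minimum of $\Delta$ on the segment.
\begin{itemize}
\item[(a)] $T\le C\rho^{-K}$.
\item[(b)] If $z,z'\in\Omega_1$, the segment lies in $\{r<r_0/2\}$.
\item[(c)] If $z'$ does not belong to any outgoing $V(\mu)$, then $\Delta(z')^K\le C\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The set $\{H=0\}$ is a tree which contains $Z$ and reaches the boundary of $\Omega$. A closed trajectory would surround a point of $Z$. So it would meet the tree and hence lie in it, which is impossible. Now use Lemma~\ref{Le:flow}(a) and Proposition~\ref{Pro:horns}(c).

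(b) An interior maximum of $r$ is attained outside the horns, where $r^{kM}\le C|H|$. The constant value of $H$ is small if $\Omega_1$ is small.

(c) Suppose that $z'$ lies in an incoming $V(\mu)$. In backward time $r$ grows and $H$ is constant, so the whole segment lies in $V(\mu)$. On it $C\Delta\ge|\nabla H|\ge cr^K\ge c\Delta(z')^K$. In the remaining case $|H(z')|\ge c\Delta(z')^K$, and we use that $|H|\le C\Delta$ along the segment.
\end{proof}

\subsection{Cones}\label{Se:cones}

The picture is simpler for a polynomial $h$ as in Theorem~\ref{Thm:gevrey}. Its zero set consists of rays, which are alternately incoming and outgoing. Fix narrow disjoint cones around them. For the flow of $h$ we have $|\dot r|\ge cr^{d-1}$ in the cones. Outside the cones $|\dot\varphi|=d|h|/r^2\ge cr^{d-2}$, and the angle moves from an incoming cone towards an outgoing one.

These inequalities persist for a vector field, or for the displacement $G-\id$ of a map, which differs from $X_h$ by a small multiple of $r^{d-1}$. So an orbit in $\Omega$ passes through at most three stages. It moves inwards in an incoming cone. It then crosses the gap between two cones in time $O(r^{2-d})$, while $r$ changes by a bounded factor. Finally it moves outwards in an outgoing cone. In particular, a piece of orbit from $z$ to a point $z'$ outside the outgoing cones satisfies
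\begin{equation}\label{Eq:cones}
c|z'|\le r\le C\max(|z|,|z'|),\qquad T\le C|z'|^{2-d},
\end{equation}
where $T$ is its duration.

\section{Elimination of flat remainders}\label{Se:flat}

\subsection{Flat maps and their infinite products}

A canonical map $Q$ is \emph{$Z$-flat} if $Q-\id$ is flat on $Z$, and \emph{flat} if this holds at the origin. A map $Q:(x,y)\mapsto(x',y')$ tangent to the identity has a generating function $S(x,y')$, defined by
\[
x'=x+S_{y'},\qquad y=y'+S_x,\qquad S(0)=0 .
\]
Borel's theorem applied to a formal generating function shows that each formal canonical map is the Taylor series of a smooth canonical one. So we can always start with $F=N\circ Q$, where $Q$ is flat.

The functions $sS$, $0\le s\le1$, generate an isotopy $Q_s$ from $\id$ to $Q$, whose Hamiltonian is $q_s(x',y')=S(x,y')$. We say that $q_s$ \emph{generates} $Q$. If $Q$ is $Z$-flat, then $dS$ is flat on $Z$. Also $S=0$ on $Z$, since $Z$ consists of arcs ending at the origin. Thus $q_s$ is flat on $Z$. Without changing the germ $Q$, we may assume that $q_s$ is supported in any given disc around the origin.

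A function defined for $r>0$ is \emph{tempered} if each of its derivatives is bounded by a power of $1/r$. The product of a tempered function and a function flat at the origin is smooth and flat there. Let $\chi$ be a tempered cut-off, let $Q'_s$ be the isotopy of $\chi q_s$, and write
\begin{equation}\label{Eq:split}
Q_s=Q''_s\circ Q'_s .
\end{equation}
The Hamiltonian of $Q''_s$ is $q''_s=q_s-(\chi q_s)\circ(Q_s'')^{-1}$. Flat maps move points by $O(r^\infty)$. Hence $Q'_s=Q_s$ and $q''_s=0$ at all small $z$ such that $\chi=1$ on the disc of radius $r^K$ around $z$, for any fixed $K$. In particular, $\chi$ can be a cut-off function of $H/r^\mu$ supported in $V(\mu)$, and then the conclusion holds in $V(\mu+1)$.

\begin{lemma}\label{Le:product}
Let $q_{s,j}$, $j\ge0$, be smooth functions supported in $\Omega$ such that for all $l$ and $K$
\begin{equation}\label{Eq:summable}
|\partial^lq_{s,j}|\le C_{l,K}(1+j)^{-2}\Delta^K ,
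\end{equation}
and let $T_j$ be the maps they generate. Then $\Psi=\lim T_j\circ\dots\circ T_0$ is a smooth canonical $Z$-flat map. Suppose that $z$ is small, and that $q_{s,0}=q_s$ and $q_{s,j+1}=q_{s,j}\circ N$ for all $j$ on the disc of radius $r^2$ around $z$. Then $\Psi\circ N\circ Q(z)=N\circ\Psi(z)$.
\end{lemma}

\begin{proof}
We have $\sum\|T_j-\id\|_{C^l}<\infty$ for every $l$, so the product converges in $C^\infty$. The limit inherits the stated properties from the factors. The total displacement of $z$ under the successive isotopies is $O(r^\infty)$. Hence $Q=T_0$ and $T_j\circ N=N\circ T_{j+1}$ at all points involved, and
\[
T_j\circ\dots\circ T_0\circ N\circ Q(z)=N\circ T_{j+1}\circ\dots\circ T_0(z).
\]
It remains to let $j\to\infty$.
\end{proof}

\subsection{Hamiltonians with horns}

\begin{proposition}\label{Pro:main}
Let $H$ be admissible with at least one horn, and let $Q$ be $Z$-flat. Then $N\circ Q$ is conjugate to $N$ by a smooth canonical $Z$-flat map.
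\end{proposition}

\begin{proof}
Suppose first that $q_s$ vanishes in all outgoing sets $V(\mu)$ for some $\mu$. We may assume that it is supported inside $\Omega_1$. Let $\beta$ be a cut-off supported inside $\Omega_1$ and equal to $1$ near the origin. Put
\[
q_{s,j}(z)=\beta(z)\,q_s(N^jz)
\]
if $\Phi^t_H(z)\in\Omega$ for $0\le t\le j$, and $q_{s,j}(z)=0$ otherwise. Recall that $N^j=R^j\circ\Phi^j_H$. By Proposition~\ref{Pro:segments}(b), the segments which contribute stay away from the boundary of $\Omega$. So $q_{s,j}$ is smooth. It is flat on $Z$, and $q_{s,j+1}=q_{s,j}\circ N$ on a neighbourhood of the origin independent of $j$.

Consider a contributing segment of duration $j$ outside $Z$, and let $\rho$ be as in Proposition~\ref{Pro:segments}. By part (c) of that proposition and the flatness of $q_s$, all derivatives of $q_s$ at $N^jz$ are $O(\rho^\infty)$. By part (a) and Lemma~\ref{Le:flow}(b), the number $j$ and the derivatives of $N^j$ at $z$ are bounded by powers of $1/\rho$. As $\rho\le\Delta(z)$, we obtain (\ref{Eq:summable}). Lemma~\ref{Le:product} gives the conjugacy.

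In the general case we use (\ref{Eq:split}) with a cut-off $\chi$ supported in the outgoing sets $V(\mu+1)$, so that $q''_s$ vanishes in the outgoing sets $V(\mu+2)$. By the first part, a $Z$-flat map $\Psi_1$ conjugates $N\circ Q''$ to $N$, where $Q''=Q''_1$. It conjugates $N\circ Q$ to $N\circ\tilde Q$, where $\tilde Q$ is generated by $\tilde q_s=(\chi q_s)\circ\Psi_1^{-1}$. This Hamiltonian vanishes in the incoming horns.

The map $\tilde Q$ conjugates $(N\circ\tilde Q)^{-1}$ to $N^{-1}\circ\tilde Q^{-1}$, and $\tilde Q^{-1}$ is generated by $-\tilde q_{1-s}$. The incoming horns of $H$ are the outgoing horns of $-H$, and $N^{-1}=R^{-1}\circ\Phi^1_{-H}$. So the first part applies again and conjugates $N^{-1}\circ\tilde Q^{-1}$ to $N^{-1}$.
\end{proof}

\subsection{Definite Hamiltonians and obstructions}

\begin{proposition}\label{Pro:sectors}
Let $(\ref{Eq:L})$ hold, let $\hat H$ be definite, and let $Q$ be flat. There is a smooth canonical flat map $\Psi$ such that $\Psi\circ N\circ Q=N\circ\Psi$ outside $n$ sectors of any prescribed small opening.
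\end{proposition}

\begin{proof}
Here $Z=\{0\}$ and $cr^M\le|H|\le Cr$. So trajectories starting near the origin stay in $\Omega$, and on each of them $(\max r)^M\le C\min r$.

Choose a ray on which the lowest order part of $\hat H$ does not vanish, and let $\Lambda$ be the union of its $n$ rotations. The flow is transversal to $\Lambda$ near the origin. Every closed trajectory surrounds the origin and so meets $\Lambda$. Take sectors bisected by $\Lambda$. Let $\beta$ be the product of a radial cut-off and an $R$-invariant function of $\varphi$ which vanishes near $\Lambda$ and equals $1$ outside the sectors of half the opening.

Put $q_{s,j}=\beta\cdot(\beta q_s)\circ N^j$ at those points whose segment of duration $j$ misses $\Lambda$, and $q_{s,j}=0$ elsewhere. By transversality this function is smooth for $r>0$. A contributing segment contains no closed trajectory, so Lemma~\ref{Le:flow} yields (\ref{Eq:summable}) as before. In unit time the angle changes by $O(r)$. Hence the last assumption of Lemma~\ref{Le:product} holds at all small $z$ outside the sectors.
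\end{proof}

\begin{proposition}\label{Pro:obstruction}
\emph{(a)} If condition \emph{(i)} of Theorem~\ref{Thm:smooth} fails, then some smooth canonical map with Taylor series $R\circ\Phi^1_{\hat H}$ is not topologically conjugate to any map $R\circ\Phi^1_{H'}$ with smooth $R$-invariant $H'$.

\emph{(b)} If $F$ is analytic, $(\ref{Eq:L})$ holds and $\hat H$ is definite, then every jet of $F$ is a jet of an analytic canonical map which is not smoothly canonically conjugate to any normal form.
\end{proposition}

\begin{proof}
Let $N'=R\circ\Phi^1_{H'}$. If $\zeta$ is fixed by $N'^m$ but not by $N'^n$, then $\zeta$ is not an equilibrium of $H'$, and the whole trajectory through $\zeta$ is fixed by $N'^m$. Call a periodic orbit of a map \emph{exceptional} if it is not fixed by the $n$-th iterate and its monodromy matrix has trace different from $2$. The points of such an orbit are isolated among the points of the same period. So it is enough to produce exceptional orbits converging to the origin. Note that any matrix in $SL_2(\mathbb R)$ acquires a trace different from $2$ after multiplication by a suitable element arbitrarily close to the identity.

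(a) We first find a realisation with closed trajectories converging to the origin. If (\ref{Eq:L}) holds and $\hat H$ is definite, any realisation will do. If (\ref{Eq:L}) fails, there are $z_i\to0$ with $|z_{i+1}|<|z_i|/4$ and $\nabla H(z_i)=O(|z_i|^\infty)$.

Let $\lambda_i$ be the least modulus of an eigenvalue of the Hessian at $z_i$. Suppose that $\lambda_i\ge|z_i|^K$ for some $K$ and all large $i$. By Newton's method, the Taylor polynomial of $H$ of degree $2K+3$ then has a non-degenerate critical point near each such $z_i$. A polynomial has only finitely many of these. So $\lambda_i=O(|z_i|^\infty)$ along a subsequence. Hence we can make $z_i$ a non-degenerate extremum by adding a quadratic polynomial with coefficients $O(|z_i|^\infty)$, cut off to a disc of radius $c|z_i|$ around $z_i$. The sum of these corrections and their rotations is flat at the origin. The new realisation has closed trajectories near each $z_i$.

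Choose closed trajectories $\Gamma_i\to0$ lying in disjoint annuli. Near $\Gamma_i$ and its rotations replace $H$ by $\phi_i(H)$, with $\phi_i-\id$ small and of small support. We can arrange that the period of $\Gamma_i$ becomes rational and that $n$ is not a multiple of it. A point $\zeta_i\in\Gamma_i$ is then periodic for $N$ and not fixed by $N^n$. Compose $N$ with a canonical map which fixes $\zeta_i$, is supported in a small disc containing no other point of the orbit, and makes the orbit exceptional. All these perturbations can be arbitrarily small in $C^\infty$. If they decrease fast enough, the resulting map is smooth and has the required Taylor series.

(b) The assumptions on $F$ are shared by all maps with the same $K$-jet when $K$ is large. Suppose that every analytic canonical map with this jet is smoothly canonically conjugate to a normal form. The Hamiltonian of that normal form is definite. The periods of its closed trajectories vary continuously and tend to infinity at the origin. So each of these maps has periodic orbits arbitrarily close to the origin which are not fixed by its $n$-th iterate.

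Such an orbit can be made exceptional by composing the map with $\Phi^\varepsilon_q$, where $\varepsilon$ is arbitrarily small and $q$ is a polynomial with suitable $2$-jets on the orbit and zero $(K+1)$-jet at the origin. Repeat this with orbits tending to the origin. Choose the perturbations so small that the maps converge on a fixed complex ball and the exceptional orbits already built persist. The limit map contradicts our supposition.
\end{proof}

\subsection{Curves of periodic points}

Any $\hat H\ne0$ can be written in $\mathbb R[[x,y]]$ as $\prod\hat g_m^m$ with $\hat g=\prod\hat g_m$ square-free. The ideals $(\hat g_m)$ are $R$-invariant. For $m\ge2$ we have $\hat g_m\circ R=u\hat g_m$ with $u(0)=\pm1$, and we replace $\hat g_m$ by its associate $\frac1n\sum_{j<n}u(0)^j\hat g_m\circ R^j$. The remaining unit is included in $\hat g_1$. Now $\hat g_m\circ R=\pm\hat g_m$ for all $m$. Choose smooth functions $g_m$ with the same Taylor series and symmetry, and put $H=\prod g_m^m$. We call such a realisation \emph{factorised}.

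A factorised realisation is admissible. Indeed, suppose that the components of $\hat w$ vanish on a complex formal branch. Then $\nabla\hat H$, and hence $\hat H$, vanishes on it. So exactly one $\hat g_m$ vanishes on the branch, and there $\hat w=m(\hat g/\hat g_m)\nabla\hat g_m\ne0$, a contradiction. Thus the components of $\hat w$ are coprime. They generate an ideal of finite co-dimension, which implies $|w|\ge cr^L$.

The following proposition is close in spirit to the construction of an interpolating Hamiltonian along a curve of fixed points \cite{MM}. Here the curves end at a singular point.

\begin{proposition}\label{Pro:curves}
Let $F$ be analytic and let $H$ be a factorised realisation. Then $\hat\Psi$ is the Taylor series of a smooth canonical map $\Psi$ such that $\Psi\circ F\circ\Psi^{-1}-N$ is flat on $Z$.
\end{proposition}

\begin{proof}
\textbf{Step 1: divisibility.} The ideal generated by the components of $F^n-\id$ is transformed by $\hat\Psi$ into the Jacobian ideal of $\hat H$. The greatest common divisor of the latter is $\prod\hat g_m^{m-1}$. Write the greatest common divisor of the former, in the ring of convergent series, as $\prod_{m\ge2}\phi_m^{m-1}$ with $\prod\phi_m$ square-free. Being coprime and being square-free both mean that a certain ideal has finite co-dimension, so these properties survive in $\mathbb R[[x,y]]$. Hence $\phi_m\circ\hat\Psi^{-1}$ equals $\hat g_m$ up to a unit.

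After a smooth canonical change with Taylor series $\hat\Psi$ we may therefore assume that $F-N$ is flat at the origin and that $G=F^n$ satisfies
\[
G-\id=\tilde w\prod\tilde g_m^{m-1},
\]
where $\tilde w$ is smooth and the functions $\tilde g_m-g_m$ are flat at the origin.

\textbf{Step 2: coordinates.} Fix a horn $V$ of multiplicity $m\ge2$ with arc $\Gamma$. Put $\eta=g_m|H/g_m^m|^{1/m}$, so that $H=\pm\eta^m$. By Proposition~\ref{Pro:horns}(a), $(r,\eta)$ are coordinates in $V$. They, the inverse change, and $J^{\pm1}$, where $J=\{r,\eta\}$, are tempered. So a function flat at the origin has a Taylor expansion $\sum b_i(r)\eta^i$ along $\Gamma$ with all $b_i$ flat at $r=0$.

Conversely, every such expansion is realised by a smooth function flat at the origin, namely
\begin{equation}\label{Eq:borel}
\sum_ib_i(r)\,\eta^i\,\chi\bigl(\eta/(\epsilon_ir^\mu)\bigr),
\end{equation}
where $\chi$ is a cut-off, $\mu$ is large and $\epsilon_i\to0$ fast enough.

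The zero set of $\tilde g_m$ in $V$ is a graph $\eta=a(r)$ with $a$ flat. A Hamiltonian $b(r)$ gives $\dot r=0$ and $\dot\eta=-Jb'$. Take $b'=\int_0^{a(r)}J^{-1}d\eta$, $b(0)=0$, and cut it off as in (\ref{Eq:borel}). Its time-one map is flat and takes the graph to $\Gamma$. After conjugating by this map we have $G-\id=O(\eta^{m-1})$ along $\Gamma$.

\textbf{Step 3: conjugacy along one arc.} Write $G=N^n\circ Q$. The map $Q$ is flat and $Q-\id=O(\eta^{m-1})$. Its generating function vanishes on $\Gamma$ and has differential $O(\eta^{m-1})$. Hence $q_s=a_s(r)\eta^m+O(\eta^{m+1})$ with $a_s$ flat.

We use Moser's path method. Put $G_s=N^n\circ Q_s$ and look for $f_s=O(\eta)$, flat at the origin, such that
\begin{equation}\label{Eq:homol}
f_s\circ G_s-f_s-q_s\circ Q_s\quad\mbox{is flat on }\Gamma .
\end{equation}
For $f=b(r)\eta^i$ with $i\ge1$ we have
\[
f\circ G_s-f=J(r,0)\bigl(me_sb'-ie_s'b\bigr)\eta^{i+m-1}+O(\eta^{i+m}),\qquad e_s=\pm n+\int_0^sa_\tau\,d\tau .
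\]
Here the primes denote derivatives in $r$. The iterated Poisson brackets are included in the error, since they have order at least $i+2m-2\ge i+m$. For a flat function $v(r)$, the equation $me_sb'-ie_s'b=v$ has the flat solution
\[
b=|e_s|^{i/m}\int_0^r\frac{v}{me_s|e_s|^{i/m}}\,dr .
\]
So we can determine the Taylor coefficients of $f_s$ along $\Gamma$ one after another, smoothly in $s$. Then (\ref{Eq:borel}) gives a solution of (\ref{Eq:homol}).

The isotopy $\Xi_s$ of $f_s$ is flat and preserves $\Gamma$. By (\ref{Eq:homol}), the derivative of $\Xi_s^{-1}\circ G_s\circ\Xi_s$ in $s$ is flat on $\Gamma$. Including the change from Step 2, we obtain a flat map $\Theta$ such that $\Theta\circ F^n\circ\Theta^{-1}-N^n$ is flat on $\Gamma$.

\textbf{Step 4: gluing.} The arcs $R^j\Gamma$, $0\le j<n$, are distinct, because each meets a circle only once. Assign to $R^j\Gamma$ the flat map $\Theta_j=N^j\circ\Theta\circ F^{-j}$. Do the same for every $R$-orbit of multiple horns. Cut off the Hamiltonians of these maps to the corresponding horns and add them. We get a flat map $\Psi$ which coincides with the assigned map in $V(\mu)$, for each multiple horn $V$ and large $\mu$.

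Near $R^j\Gamma$ with $j<n-1$ we have $\Psi\circ F\circ\Psi^{-1}=\Theta_{j+1}\circ F\circ\Theta_j^{-1}=N$. Near $R^{n-1}\Gamma$ this map equals $\Theta\circ F^n\circ\Theta^{-1}\circ N^{1-n}$, which agrees with $N$ to infinite order on that arc.
\end{proof}

\subsection{Proofs of Theorems \ref{Thm:GG}--\ref{Thm:analytic}}\label{Se:proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:smooth}]
Under (i), every realisation is admissible with $Z=\{0\}$ and has a horn. By Proposition~\ref{Pro:main}, each formal canonical conjugacy from a smooth map to $R\circ\Phi^1_{\hat H}$ is the Taylor series of a smooth canonical conjugacy to $N$. Applying this to both maps gives (ii). Clearly (ii) implies (iii). Also (iii) implies (iv), since $N$ is formally conjugate to $F$. Finally, (iv) implies (i) by Proposition~\ref{Pro:obstruction}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:analytic}]
If $\hat H=0$, then $F^n=\id$ and the origin is stable. So $\hat H\ne0$, and we take a factorised realisation $H$.

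Suppose that it has no horn. Then (\ref{Eq:L}) holds and $\hat H$ is definite. The fixed point index of $F^n$ equals the index of $X_H$, which is $1$. Thus the generating function $S$ of $F^n$ has an isolated critical point of index $1$, and in the plane such a point is a strict extremum. Sim\'o's theorem \cite{Simo} states that a degenerate fixed point of an analytic area-preserving map is stable if $S$ has a strict extremum there. This contradicts our assumption.

Hence $H$ has a horn, and the first statement follows from Propositions \ref{Pro:curves} and \ref{Pro:main}. These propositions apply, with the same $H$, to any analytic map formally canonically conjugate to $F$. This gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:GG}]
Write $H=\mathcal A(I)+\mathcal B(I)\cos n\varphi$, so that $\hat D$ is the Taylor series of $\mathcal B^2-\mathcal A^2$. Let $\hat D\ne0$ and take $K$ large. Where $|\sin n\varphi|\ge I^K$, the derivative $\partial_\varphi H$ is bounded below in modulus by a power of $I$. Elsewhere $\partial_IH=(\mathcal A\pm\mathcal B)'+O(I^{2K})$, and neither $\mathcal A+\mathcal B$ nor $\mathcal A-\mathcal B$ is flat. So (\ref{Eq:L}) holds. The function $H$ changes sign on small circles exactly when $|\mathcal B|>|\mathcal A|$. It remains to apply Proposition~\ref{Pro:main} in case (a), and Propositions \ref{Pro:sectors} and \ref{Pro:obstruction}(b) in case (b).

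If $\hat D=0$, then $n=6$, and $H$ equals $2B\,(I^{3/2}\cos3\varphi)^2$ or $-2B\,(I^{3/2}\sin3\varphi)^2$. This is a factorised realisation with horns, so Propositions \ref{Pro:curves} and \ref{Pro:main} apply.
\end{proof}

\subsection{Families}\label{Se:families}

\begin{proof}[Proof of Theorem~\ref{Thm:families}]
By Borel's theorem we may assume that $F_p=N_p\circ Q_p$, where $Q_p$ is generated by a function $q_s(z,p)$ flat at $(0,0)$. The lowest order part $h$ of $H_0$ is as in Section~\ref{Se:cones}, with $d=n$. Since $|\delta|\le\sigma^{n-2}$ and $|\nu|\le\sigma^{n-4}$, the field $X_{H_p}$ differs from $X_h$ by a small multiple of $r^{n-1}$ in the region $C_1\sigma\le r\le r_0$, if $C_1$ is large.

Consider a segment which ends outside the outgoing cones at a point with $r\ge C_2\sigma$, where $C_2\gg C_1$. Following it backwards, we see that it stays in this region and satisfies (\ref{Eq:cones}). So the conclusions of Proposition~\ref{Pro:segments} hold for it, uniformly in $p$, with $\Delta=r$ and with cones in place of horns. The same is true with time reversed.

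The polynomial $P=\delta^{2(n-4)}+\nu^{2(n-2)}$ is comparable with $\sigma^e$, where $e=2(n-2)(n-4)$. Multiply $q_s$ by a cut-off function of $P/r^e$ which vanishes for $r\le4C_2\sigma$ and equals $1$ for $r\ge C_3\sigma$. On the support $|p|\le Cr$. So the product is smooth, and all its derivatives in $(z,p)$ are $O(r^\infty)$. The map $\tilde Q_p$ which it generates coincides with $Q_p$ for $r\ge2C_3\sigma$.

Now repeat the proof of Proposition~\ref{Pro:main} for $N_p\circ\tilde Q_p$. For $\chi$ take a function of $\varphi$ equal to $1$ near the closed outgoing cones and to $0$ near the closed incoming ones. All flat maps involved move points by $O(r^\infty)$, so the Hamiltonians to be removed remain supported in $r\ge C_2\sigma$. By Lemma~\ref{Le:flow}(b), estimate (\ref{Eq:summable}) holds for derivatives in $(z,p)$. We obtain a conjugacy between $N_p\circ\tilde Q_p$ and $N_p$ which is smooth in $(z,p)$ and valid on a fixed disc.
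\end{proof}

\section{Gevrey regularity}\label{Se:gevrey}

In this section $\kappa=d-2$, so that $\gamma-1=d/\kappa\le3$. We consider an analytic canonical map $G=\id+X_h+O(r^d)$ and its formal Hamiltonian $\hat U$, defined by $G=\Phi^1_{\hat U}$.

\subsection{Truncations and iterates}

We first recall the exponentially accurate interpolation of $G$ (compare \cite{Ne,BL}). The field $X_{\hat U}$ equals $\sum_{i\ge1}\frac{(-1)^{i-1}}i(G^*-1)^i\,\id$, where $G^*f=f\circ G$. Its terms of degree at most $j$ come from $i\le j$. The first $j$ iterates of $G$ are bounded on the complex ball of radius $cj^{-1/\kappa}$. By Cauchy's inequalities the part of $\hat U$ of degree $j$ is bounded by $(Cj^{1/\kappa}r)^j$.

Let $m$ run over the powers of two, starting from a large $m_0$. Let $U_m$ be the Taylor polynomial of $\hat U$ of degree $m$, and put
\[
P_m=U_{2m}-U_m,\qquad E_m=U_m\circ G-U_m .
\]
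These functions are $O(r^{m+1})$ and are uniformly bounded for complex $|z|\le cm^{-1/\kappa}$. Take $\rho_m=c'm^{-1/\kappa}$ with $c'$ small. The Schwarz lemma gives
\begin{equation}\label{Eq:exp}
|P_m|+|E_m|\le e^{-10m}\qquad\mbox{for complex }|z|\le10\rho_m .
\end{equation}

\begin{lemma}\label{Le:distortion}
Let $z_i=G^iz$, $0\le i\le j$, be a real orbit in $\Omega$ such that $z_j$ is outside the outgoing cones, and put $\rho=|z_j|$. For all small $\epsilon>0$ the map $G^j$ is holomorphic on the complex ball of radius $\epsilon\rho^d$ around $z$, and takes it into the ball of radius $C\epsilon\rho$ around $z_j$.
\end{lemma}

\begin{proof}
Crossing a gap takes $O(\rho^{-\kappa})$ steps, during which $DG=\id+O(\rho^\kappa)$. This expands small complex balls by a bounded factor. So we may assume that the orbit lies in an incoming cone.

Choose linear canonical coordinates $(\xi,\eta)$ in which the ray is $\{\xi>0,\ \eta=0\}$ and $h=-a\xi^{d-1}\eta+O(\eta^3)$, $a>0$. The term with $\eta^2$ is removed by a shear. Put $\theta=\eta/\xi$, $t_i=a\xi_i^\kappa$ and $\omega_i=|\theta_i|+\xi_i$. On the ray $DX_h$ is diagonal, with entries $\mp(d-1)a\xi^\kappa$. Hence
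\begin{gather*}
\log(\xi_i/\xi_{i+1})=t_i(1+O(\omega_i)),\qquad \theta_{i+1}-\theta_i=t_i\bigl(d\,\theta_i+O(\theta_i^2+\xi_i)\bigr),\\
\|DG(z_i)\|\le1+t_i(d-1+O(\omega_i)).
\end{gather*}
The first relation gives $\sum t_i\xi_i\le C$. The second gives $|\theta_{i+1}|-|\theta_i|\ge t_i|\theta_i|-Ct_i\xi_i$ in a narrow cone, and so $\sum t_i|\theta_i|\le C$. Consequently $\prod_{i<l}\|DG(z_i)\|\le C_0(\xi_0/\xi_l)^{d-1}$.

The distance $\lambda_i$ from $z_i$ to a nearby complex orbit satisfies
\[
\lambda_{i+1}\le\lambda_i\bigl(\|DG(z_i)\|+Ct_i\lambda_i/\xi_i\bigr)
\]
as long as $\lambda_i\le\xi_i$. Let $\lambda_0\le\epsilon\rho^d$ and assume inductively that $\lambda_i\le2C_0\lambda_0(\xi_0/\xi_i)^{d-1}$. Then $\sum t_i\lambda_i/\xi_i\le C\epsilon\sum t_i(\rho/\xi_i)^d\le C\epsilon$. For small $\epsilon$ this closes the induction, and $\lambda_j\le C\epsilon\rho$.
\end{proof}

\subsection{Construction of the conjugacy}

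\begin{proof}[Proof of Theorem~\ref{Thm:gevrey}(a)]
We take $G=F^n$. Its formal Hamiltonian $\hat U=n\hat H\circ\hat\Psi$ is $F$-invariant, and its leading part, again denoted by $h$, has the properties required in Section~\ref{Se:cones}.

\textbf{Step 1: cut-offs.} Put $W_l=\max(1,l/m)^{(\gamma-1)l}$. We write $f\in\mathcal C_m(b,\lambda)$ if $|\partial^lf|\le b\,l!\,\lambda^{-l}W_l$ for all $l$. Since $W_iW_j\le W_{i+j}$, under multiplication the constants $b$ multiply and $\lambda$ decreases by a bounded factor.

Suppose that a real-analytic map $T$ takes the complex ball of radius $\lambda'$ around a real point into a ball of radius $c\lambda$ around its image. Then $f\circ T$ satisfies the bounds of $\mathcal C_m(Cb,c\lambda')$ at this point. To see this, replace $f$ by its Taylor polynomial of degree $l$, which is bounded by $CbW_l$ on the image, and apply Cauchy's inequalities.

As $\rho_m^{-d}=Cm^{\gamma-1}$ and $\max(m,l)^l\le e^{m+l}l!$, we have the key implication
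\begin{equation}\label{Eq:key}
f\in\mathcal C_m(b,c\rho_m^d)\quad\Longrightarrow\quad|\partial^lf|\le b\,e^{3m}C^l\,l!^\gamma .
\end{equation}

We use cut-offs of Ehrenpreis type. For a decreasing summable sequence $\alpha_i>0$ there is a smooth function $\chi$, passing from $1$ to $0$ on an interval of length $\sum\alpha_i$, with $|\chi^{(l)}|\le2^l/(\alpha_1\cdots\alpha_l)$ \cite[Theorem 1.3.5]{Ho}. Take $1/\alpha_i=\max(m,i^\gamma m^{1-\gamma})$. Then $\sum\alpha_i$ is bounded independently of $m$, and $\chi\in\mathcal C_m(e^m,c)$. So on the annulus $\rho_m/8\le r\le8\rho_m$ we have radial and angular cut-offs in $\mathcal C_m(Ce^m,c\rho_m)$.

\textbf{Step 2: an exact integral.} Let $\beta_m$ be such a radial cut-off, equal to $1$ for $r\le\rho_m$ and to $0$ for $r\ge2\rho_m$. By (\ref{Eq:exp}) and (\ref{Eq:key}) the function
\[
U^\flat=U_{m_0}+\sum_m\beta_mP_m
\]
belongs to $\mathcal G^\gamma$ and has Taylor series $\hat U$. For $r\le\rho_{m_0}$, summation by parts gives
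\[
U^\flat\circ G-U^\flat=\sum_mv_m,\qquad v_m=(\beta_m-\beta_{2m})E_{2m}+(\beta_m\circ G-\beta_m)\,P_m\circ G .
\]
The function $v_m$ is supported in $\rho_m/4\le r\le4\rho_m$. With an angular cut-off we split it as $v_m^++v_m^-$, where $v_m^+$ vanishes in the outgoing cones and $v_m^-$ in the incoming ones. By (\ref{Eq:exp}), $v_m^\pm\in\mathcal C_m(Ce^{-8m},c\rho_m)$. Put
\[
U=U^\flat+\sum_m\Bigl(\sum_{j\ge0}v_m^+\circ G^j-\sum_{j\ge1}v_m^-\circ G^{-j}\Bigr),
\]
where the inner sums stop when the orbit leaves $\Omega$.

By (\ref{Eq:cones}), the contributing pieces of orbit stay well inside $\Omega$, only $j=O(m)$ contribute, and the terms with index $m$ vanish for $r\le c\rho_m$. By Lemma~\ref{Le:distortion}, applied to $G$ and $G^{-1}$, each term belongs to $\mathcal C_m(Ce^{-8m},c\rho_m^d)$. So (\ref{Eq:key}) shows that $U\in\mathcal G^\gamma$, and $U$ has Taylor series $\hat U$. The sums telescope, giving $U\circ G=U$ near the origin. Averaging $U\circ F^j$ over $0\le j<n$, we may assume that $U\circ F=U$.

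\textbf{Step 3: the normal form.} Gevrey classes are closed under composition, taking implicit functions, and solving ordinary differential equations \cite{Ko}. The map $G$ preserves $U$ and has the same Taylor series as $\Phi^1_U$, and $|\nabla U|\ge cr^{d-1}$. Therefore $G(z)=\Phi_U^{\tau(z)}(z)$, where $\tau-1=O(r^\infty)$ and $\tau$ is locally of class $\mathcal G^\gamma$ for $r>0$. In flow-box coordinates the Jacobian of $G$ is $1+X_U\tau$, so $X_U\tau=0$.

The arcs $U=0$ divide a small disc into sectors. In each sector a level curve with small $U$ is connected: it has no closed component and meets the boundary circle twice. Hence $\tau=\tau_i(U)$ in the $i$-th sector. Restricting to a transversal to a boundary arc, we see that $\tau_i$ is of class $\mathcal G^\gamma$ up to $U=0$. Restricting to a ray inside the sector, we see that $\tau_i-1$ is flat at $0$.

So the function $\tilde U$, equal to $\int_0^U\tau_i$ in the $i$-th sector, belongs to $\mathcal G^\gamma$, and $G=\Phi^1_{\tilde U}$. Also $\tilde U\circ F=\tilde U$, since $\tau\circ F=\tau$. The canonical map $T=F\circ\Phi_{\tilde U}^{-1/n}$ preserves $\tilde U$ and satisfies $T^n=\id$, $DT(0)=R$. It is conjugated to $R$ by $\frac1n\sum_{j<n}R^{-j}\circ T^j$. Moser's proof of the Darboux theorem, with an $R$-invariant primitive, corrects this conjugacy to a canonical one $\Psi\in\mathcal G^\gamma$. It remains to put $H=\frac1n\tilde U\circ\Psi^{-1}$.
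\end{proof}

\subsection{Optimality of the index}

We compute the first variation in $\varepsilon$, and then use potential theory in the parameter in the manner of P\'erez-Marco \cite{PM}.

\medskip
\begin{proof}[Proof of Theorem~\ref{Thm:gevrey}(b)]
Let $q=h^2I$ and $G=G_\varepsilon=\Phi^1_h\circ\Phi^\varepsilon_q$, with complex $|\varepsilon|\le2$. This map commutes with $R$. If a pair $\Psi,H\in\mathcal G^{\gamma'}$ exists for $R\circ G$, then the average of $H\circ\Psi$ over the powers of $R$ is an integral of $G$ of class $\mathcal G^{\gamma'}$ with Taylor series $\hat U$. We show that for almost every real $\varepsilon$ there is no such integral with $\gamma'<\gamma$.

\textbf{Step 1: the jets along a ray.} Near an incoming ray let $t$ be the time which the flow of $h$ takes to arrive from infinity. It is finite, since $d\ge3$. It is analytic and homogeneous of degree $-\kappa$. So $(t,h)$ are analytic coordinates in which $X=X_h=\partial_t$.

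Fix the point $z_0=(t_0,0)$, with $t_0$ large and irrational. Its orbit $z_j=(t_0+j,0)$ does not depend on $\varepsilon$, because $X_q=0$ on the ray. Estimate (\ref{Eq:exp}), and Lemma~\ref{Le:distortion} along this orbit, hold uniformly in $\varepsilon$.

Let $j_m$ be the first index with $|z_{j_m}|\le\rho_m$, and put $f_m=U_m\circ G^{j_m}$. On a complex ball of radius $c\rho_m^d$ around $z_0$,
\[
|f_{2m}-f_m|=\Bigl|P_m\circ G^{j_{2m}}+\sum_{j_m\le i<j_{2m}}E_m\circ G^i\Bigr|\le Cme^{-10m}.
\]
By (\ref{Eq:key}), the coefficients of $h^l$ in $f_m(t_0,h)$ converge to functions $u_l(\varepsilon)$, holomorphic for $|\varepsilon|<2$, with
\begin{equation}\label{Eq:upper}
|u_l(\varepsilon)|\le C^{l+1}l!^{\gamma-1}.
\end{equation}

For fixed $p$ we have $U_m-U_p=O(\rho_m^{p+1})$ on the complex ball $|z|\le2\rho_m$, uniformly in $m$. The derivatives of $G^{j_m}$ at $z_0$ are bounded by powers of $1/\rho_m$. So in the definition of $u_l$ we can replace $U_m$ by $U_p$, if $p$ is large compared with $l$. For the same reason we can replace it by any smooth function with Taylor series $\hat U$. Thus an integral of class $\mathcal G^{\gamma'}$ with this Taylor series, extended to $z_0$ by invariance, has Taylor coefficients $u_l(\varepsilon)$ there. Its existence implies $|u_l(\varepsilon)|\le C_\varepsilon^{l+1}l!^{\gamma'-1}$.

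\textbf{Step 2: the first variation.} By homogeneity,
\[
q=\sum_lc_l\,t^{\beta_l}h^l,\qquad \beta_l=(dl-2d-2)/\kappa .
\]
The trajectory on the level $h>0$ comes from infinity and returns there in time $Ch^{-\kappa/d}$. For fixed $t$ the function $q$ therefore tends to infinity at a finite value of $h$. Hence $\limsup|c_l|^{1/l}>0$.

At $\varepsilon=0$ the Campbell--Hausdorff formula gives $\partial_\varepsilon\hat U=\sum_k\frac{\mathsf B_k}{k!}X^kq$, where $\mathsf B_k$ are the Bernoulli numbers. Since $X_qh=-Xq$, at $\varepsilon=0$ we also have
\[
\partial_\varepsilon(U_p\circ G^j)=(\partial_\varepsilon U_p)\circ\Phi^j_h-\sum_{i<j}(Xq)\circ\Phi^i_h .
\]
Taking the coefficient of $h^l$, and writing $\beta=\beta_l>1$, we get for large $k_0$
\[
u_l'(0)=c_l\lim_{j\to\infty}\Bigl(\sum_{k\le k_0}\frac{\mathsf B_k}{k!}\,\partial_t^kt^\beta\Big|_{t_0+j}-\beta\sum_{i<j}(t_0+i)^{\beta-1}\Bigr)=-c_l\,\beta\,\zeta(1-\beta,t_0).
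\]
The last equality is the Euler--Maclaurin formula for the Hurwitz zeta function. By Hurwitz's formula \cite[\S13.15]{WW},
\[
\zeta(1-\beta,t_0)=\frac{2\Gamma(\beta)}{(2\pi)^\beta}\Bigl(\cos\bigl(\tfrac{\pi\beta}2-2\pi t_0\bigr)+O(2^{-\beta})\Bigr)+O(t_0^\beta).
\]
As $\kappa\beta_l$ is an integer and $t_0$ is irrational, the cosine takes finitely many values, all non-zero. So
\begin{equation}\label{Eq:lower}
|u_l'(0)|\ge c^l\,l!^{\gamma-1}\qquad\mbox{for infinitely many }l .
\end{equation}

\textbf{Step 3: almost every parameter.} By Step 1, the values $\varepsilon\in[-1,1]$ which admit an integral of index less than $\gamma$ lie in the union of the compact sets
\[
\mathcal E_i=\bigl\{\varepsilon\in[-1,1]:\ |u_l(\varepsilon)|\le i^{l+1}l!^{\gamma-1-1/i}\ \mbox{for all }l\bigr\},\qquad i=1,2,\dots
\]
If some $\mathcal E_i$ has positive length, it has positive harmonic measure in the disc $|\varepsilon|<2$. The two-constants theorem and (\ref{Eq:upper}) then give $|u_l|\le C^{l+1}l!^{\gamma''-1}$ on the circle $|\varepsilon|=3/2$, with some $\gamma''<\gamma$. By Cauchy's inequality this contradicts (\ref{Eq:lower}).
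\end{proof}

\end{document}
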